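\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Or}{\textsc{Or}}
\newcommand{\Both}{\textsc{And}}
\newcommand{\Free}{\textsc{Free}}

\title{Tight Bounds for Unique Assembly Verification\\ in Two-Handed Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Unique Assembly Verification (UAV) problem asks whether a tile system uniquely produces a given assembly $A$. Caballero, Gomez, Schweller, and Wylie proved that UAV in the two-dimensional 2-Handed Assembly Model is coNP-complete at temperature $2$. Their targets contain many holes, and they asked whether the problem stays hard when all neighboring tiles are bonded.

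We show that it does: at every temperature $\tau\ge2$, UAV is coNP-complete even when the target is a fully connected square. We also determine the running time that the problem requires. We give a deterministic algorithm that takes $2^{O(\sqrt{|A|})}$ time, up to a polynomial factor, for every target and every temperature, even a temperature given in binary. Under the Exponential Time Hypothesis, no $2^{o(\sqrt{|A|})}$ algorithm exists, already for fully connected squares at temperature $2$.
\end{abstract}

\section{Introduction}

The designer of a tile system needs to know that it builds the intended structure and nothing else. Deciding this is the Unique Assembly Verification (UAV) problem. In the abstract Tile Assembly Model~\cite{Winfree}, where single tiles join a seed, UAV takes polynomial time~\cite{Adleman}. In the 2-Handed Assembly Model (2HAM)~\cite{Cannon}, two large assemblies may join. A verifier must then decide whether any two of exponentially many partial assemblies fit together in an unintended way.

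\paragraph{Previous work on UAV.}
Cannon et al.~\cite{Cannon} showed that UAV in the 2HAM is coNP-complete in three dimensions and polynomial at temperature $1$. Doty~\cite{Doty} improved the temperature-$1$ algorithm and gave a greedy test for producibility. Schweller, Winslow, and Wylie~\cite{SWW} proved hardness in two dimensions when the temperature is part of the input. Caballero, Gomez, Schweller, and Wylie~\cite{CGSW} then proved coNP-completeness in two dimensions at temperature $2$, and gave a polynomial algorithm for targets whose bond graph is a tree.

The reduction of~\cite{CGSW} uses empty space to keep the wires of a circuit apart, and its authors ask whether UAV remains hard for \emph{fully connected} targets, in which any two neighboring tiles are bonded. The difficulty is that at temperature $2$ every concave corner of a subassembly of such a target can be filled, so wires cannot be insulated. For general targets, we know of no earlier algorithm faster than the $2^{O(|A|)}$ search over pairs of subassemblies.

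\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Target} & \textbf{Temperature} & \textbf{Complexity} & \textbf{Reference}\\ \hline
General & $1$ & Polynomial & \cite{Cannon,Doty}\\
Tree-bonded & Input & Polynomial & \cite{CGSW}\\
General & Input & coNP-complete & \cite{SWW}\\
General & $2$ & coNP-complete & \cite{CGSW}\\ \hline
Fully connected square & Any fixed $\tau\ge2$ & coNP-complete & Thm.~\ref{thm:lower}\\
Fully connected square & Any fixed $\tau\ge2$ & Not in $2^{o(\sqrt{|A|})}$ (ETH) & Thm.~\ref{thm:lower}\\
General & Input, in binary & $2^{O(\sqrt{|A|})}\cdot\mathrm{poly}$ & Thm.~\ref{thm:upper}\\ \hline
\end{tabular}
\caption{UAV in the two-dimensional 2HAM. The last three rows are proved here.}\label{tab}
\end{table}

\paragraph{Our Contributions.}
We answer the question of~\cite{CGSW} by proving coNP-completeness for fully connected squares at every temperature $\tau\ge2$. As in~\cite{Cannon,CGSW}, two large subassemblies share a pair of weak glues, and geometric blocking keeps them apart unless a formula is satisfiable. Our two subassemblies are interlocking combs with teeth of constant width, so a formula of length $s$ needs a square of side only $O(s)$. This rules out $2^{o(\sqrt{|A|})}$ time under the Exponential Time Hypothesis (ETH)~\cite{IPZ}.

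We match this bound with an algorithm. It assumes nothing about the shape of the target or the repetition of tile types, and its exponent does not depend on the temperature. Thus, under ETH, the complexity of UAV is $2^{\Theta(\sqrt{|A|})}$ at every temperature $\tau\geq 2$. Table~\ref{tab} summarizes the results.

\paragraph{Overview.}
Section~\ref{sec:def} defines the model. Section~\ref{sec:hard} gives the reduction, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:end} lists open problems.

\section{Definitions}\label{sec:def}

\paragraph{Tiles and assemblies.}
A \emph{tile type} is a unit square with a glue on each side. Each pair of glues has a nonnegative integer strength. A \emph{configuration} is a finite set of tiles placed at distinct points of $\mathbb Z^2$, and an \emph{assembly} is a configuration up to translation. A \emph{subassembly} of $A$ is an assembly that has a translate contained in $A$. We write $|A|$ for the number of tiles.

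\paragraph{Adjacency graphs.}
The \emph{adjacency graph} of a configuration joins any two occupied points at distance $1$. The \emph{weight} of an edge is the strength of the two facing glues, and may be zero. The configuration is \emph{fully connected} if this graph is connected and all weights are positive. At temperature $\tau$, an edge is \emph{strong} if its weight is at least $\tau$ and \emph{weak} otherwise.

\paragraph{Two-handed assembly.}
A 2HAM system is a pair $\Gamma=(T,\tau)$, where $T$ is a finite set of tile types and $\tau$ is a positive integer. Single tiles of $T$ are \emph{producible}. If two producible assemblies can be placed without overlap so that the glues between them have total strength at least $\tau$, their union is producible. A producible assembly is \emph{terminal} if it takes part in no such union. The system \emph{uniquely produces} $A$ if $A$ is its only terminal assembly and every producible assembly is a subassembly of $A$. A producible assembly that is not a subassembly of $A$ is a \emph{rogue}.

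\begin{problem}[UAV]
\textbf{Input:} A system $\Gamma$ and an assembly $A$. \textbf{Output:} Does $\Gamma$ uniquely produce $A$?
\end{problem}

\paragraph{Buildable sets.}
Fix a configuration with types from $T$. A set of its points is \emph{buildable} if the tiles on it form a producible assembly. Thus a buildable set is a single point, or a disjoint union of two buildable sets joined by total weight at least $\tau$. A partition of a set of points is \emph{stuck} if any two parts are joined by total weight less than $\tau$. The next lemma restates Doty's greedy test~\cite{Doty}.

\begin{lemma}\label{lem:stuck}
Every buildable subset of $S$ lies in one part of every stuck partition of $S$. The set $S$ is buildable if and only if it has no stuck partition with two or more parts. Its maximal buildable subsets can be found in polynomial time.
\end{lemma}
\begin{proof}
The first claim follows by induction, since subsets of different parts cannot merge. For the others, start with singletons and merge parts joined by weight at least $\tau$ for as long as possible. This ends in a stuck partition whose parts are buildable.
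\end{proof}

The second statement of the following lemma is from~\cite{CGSW}.

\begin{lemma}\label{lem:rogue}
$\Gamma$ uniquely produces $A$ if and only if $A$ is producible and there is no rogue. If there is a rogue, then some rogue is a single tile or is formed by joining two producible subassemblies of $A$.
\end{lemma}
\begin{proof}
The two conditions are clearly necessary. If they hold, $A$ is terminal, because anything larger is a rogue. Any other producible assembly occupies a proper buildable subset $S$ of $A$. Merging greedily from $S$ and the remaining singletons ends with one part, by Lemma~\ref{lem:stuck}, so $S$ is not terminal. For the second statement, take a smallest rogue.
\end{proof}

In particular, UAV is in coNP.

\section{Hardness for Fully Connected Squares}\label{sec:hard}

We reduce from the following problem. A \emph{$(3,3)$-formula} is a CNF formula with at most three literals per clause and at most three occurrences of each variable.

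\begin{problem}[Grid Embedded SAT]
\textbf{Input:} A $(3,3)$-formula, and a subgraph of the $g\times g$ grid that is a subdivision of its incidence graph. \textbf{Output:} Is the formula satisfiable?
\end{problem}

De Berg, Bodlaender, Kisfaludi-Bak, Marx, and van der Zanden~\cite{deBerg} reduce 3-SAT formulas of length $s$ to this problem in polynomial time, with $g=O(s)$. Hence it is NP-hard and has no $2^{o(g)}$ algorithm unless ETH fails. We may assume that no clause is empty or contains a variable twice.

\subsection{Overview}

Fix $\tau\ge2$. In our square, strong edges have weight $\tau$ and all other edges have weight $\lceil\tau/2\rceil$. Two disjoint buildable sets therefore merge exactly when they share a strong edge or at least two edges. In particular, a cell with two neighbors in a buildable set can be added to it. We call this \emph{filling}.

The square contains a row of \emph{towers}, upright in its left half and upside down in its right half. A buildable set can reach across a tower only if it opens a \emph{key} in every stage of that tower, and opening a key uses cells on the tower's flanks. A rogue must reach across all towers of both halves, with the halves shifted so that their towers alternate. Neighboring towers then compete for the flank cells.

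\subsection{Keys}

Let $m=3k-1$. The \emph{nodes} are the pairs $(i,j)$ with $0\le i<2k$, $0\le j<2m$, and $i+j$ odd. A \emph{wire} joins $(i,j)$ to $(i+1,j\pm1)$ whenever both are nodes. So a node has at most two wires on its left and two on its right.

A \emph{key system} gives each node a left key and a right key. Each wire may be \emph{owned} by at most one of its ends. A key is of one of three kinds, which determine when it is \emph{open}:
\begin{itemize}\setlength\itemsep{0em}
\item $\Free$ is always open.
\item $\Or(Q)$, where $Q$ is a possibly empty set of wires on that side, is open if the node owns a wire of $Q$.
\item $\Both$ is open if the node owns both wires on that side.
\end{itemize}
A \emph{solution} is a choice of owners under which every node has an open key. This is a variant of constraint graph satisfiability~\cite{HD}. A node is \emph{blank} if its left key is $\Or(\emptyset)$ and its right key is $\Free$.

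\begin{lemma}\label{lem:keys}
An instance of Grid Embedded SAT can be converted in polynomial time into a key system with $k=O(g)$ that has a solution if and only if the formula is satisfiable. No node has $\Or(\emptyset)$ on both sides, and all nodes with $i\in\{0,1,2k-2,2k-1\}$ are blank.
\end{lemma}
\begin{proof}
The map $(a,b)\mapsto(a-b,a+b)$, followed by a translation, draws the incidence graph on nodes and wires, away from the four excluded columns. After refining the grid by a constant factor, we can reroute the three paths at a variable so that they leave it in any three directions, in the same cyclic order. Do this for each variable with two occurrences of one sign and one of the other. Make the two equal signs leave on the right and the third leave on the left.

Give such a variable the right key $\Both$, and a left $\Or$ key on its left wire. Unused nodes and variables that do not occur with both signs are blank. Every other node gets, on each side, the $\Or$ of its drawn wires on that side. Thus a clause or an interior node of a path must own a drawn wire. A nonblank variable must own all its wires of one sign.

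Given a satisfying assignment, give each wire on the path of a true literal to the end nearer the clause. On the path of a false literal, give it to the end nearer the variable. This is a solution.

Conversely, take a solution. For each nonblank variable, make false a sign whose wires it owns. For each blank variable, make its literals true. If a clause owns the last wire of a path, every interior node of that path must own its wire toward the variable. So the variable does not own the first wire, and the literal is true.
\end{proof}

\subsection{Towers}

A tower occupies $[-6,5]\times[0,8m+1]$ in local coordinates. It has $m$ \emph{stages}, numbered from $0$, each with a left and a right key. Stage $t$ consists of rows $8t+1,\dots,8t+7$. The strong edges of the tower are as follows.
\begin{itemize}\setlength\itemsep{0em}
\item The \textbf{tip} is the horizontal path $[-2,2]\times\{0\}$.
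\item The \textbf{link} of stage $t$ is the edge from $(0,8t+7)$ to $(0,8t+8)$.
\item The \textbf{cap} is the horizontal path $[-6,5]\times\{8m+1\}$.
\item The \textbf{keys} are described next and drawn in Figure~\ref{fig:keys}.
\end{itemize}
Within a stage, number the rows $1,\dots,7$. The right key lies in the box $[1,3]\times[1,7]$. Its \emph{ports} are the cells $(3,2)$ and $(3,6)$, which stand for its two wires.
\begin{itemize}\setlength\itemsep{0em}
\item $\Or(Q)$ has the vertical path $\{1\}\times[1,7]$, called the \emph{bar}. For each port $(3,h)$ in $Q$, it also has the \emph{latch} $(2,h),(3,h),(3,h+1)$, a path of two edges.
\item $\Both$ is the path from $(3,1)$ up to $(3,7)$ and then left to $(1,7)$.
\item $\Free$ is the bar together with the edge from $(1,1)$ to $(2,1)$.
\end{itemize}
Left keys are the mirror images under $x\mapsto-x$.

\begin{figure}[t]
\centering
\begin{tabular}{c|c@{\qquad\qquad}c@{\qquad\qquad}c}
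Row & $\Or$ (both ports) & $\Both$ & $\Free$\\ \hline
7 & \texttt{a\ .\ c} & \texttt{a\ a\ a} & \texttt{a\ .\ .}\\
6 & \texttt{a\ c\ C} & \texttt{.\ .\ A} & \texttt{a\ .\ .}\\
5 & \texttt{a\ .\ .} & \texttt{.\ .\ a} & \texttt{a\ .\ .}\\
4 & \texttt{a\ .\ .} & \texttt{.\ .\ a} & \texttt{a\ .\ .}\\
3 & \texttt{a\ .\ b} & \texttt{.\ .\ a} & \texttt{a\ .\ .}\\
2 & \texttt{a\ b\ B} & \texttt{.\ .\ A} & \texttt{a\ .\ .}\\
1 & \texttt{a\ .\ .} & \texttt{.\ .\ a} & \texttt{a\ a\ .}
\end{tabular}
\caption{Right keys, in columns $1$ to $3$. Neighboring cells with the same letter share a strong edge. Capitals mark ports. Dots are tiles with only weak edges.}\label{fig:keys}
\end{figure}

\begin{lemma}\label{lem:grow}
In each stage choose a key, and choose one port of $Q$ if the key is $\Or(Q)$. Then the union of the following cells is buildable:
\begin{itemize}\setlength\itemsep{0em}
\item the trunk $[-2,2]\times[0,8m]$ and the top two rows of the tower;
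\item the cells in columns $\pm3$ of each chosen latch and each chosen $\Both$ key.
\end{itemize}
\end{lemma}
\begin{proof}
Start with the tip. Suppose the trunk is built through row $8t$, and by symmetry that the right key of stage $t$ is chosen. The key builds, by itself, a set containing $[1,2]\times[1,7]$:
\begin{itemize}\setlength\itemsep{0em}
\item $\Free$ fills column $2$ along the bar.
\item A latch fills $(2,h+1)$. It then shares two edges with the bar, merges with it, and fills column $2$.
\item $\Both$ fills columns $1$ and $2$ downward from its top row.
\end{itemize}
This set shares two edges with row $8t$, so it merges with the trunk. Fill the trunk through row $8t+7$, cross the link, and fill its row $8t+8$. At the end, the cap merges with the trunk and the rest of row $8m$ fills.
\end{proof}

\subsection{The Target Square}

The target $A$ occupies $[-6,24k-7]\times[0,24k-1]$. For $0\le b<2k$, \emph{block} $b$ consists of columns $12b-6,\dots,12b+5$. Each block holds a tower in rows $0,\dots,8m+1$. For $0\le a<k$:
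\begin{itemize}\setlength\itemsep{0em}
\item The tower in block $a$ is upright. Its stage $t$ has the keys of node $(2a,2t+1)$.
\item The tower in block $k+a$ is reflected by $y\mapsto8m+1-y$. Its stage $t$ has the keys of node $(2a+1,2m-2-2t)$.
\end{itemize}
The vertical edges of the leftmost column are also strong. All remaining edges are weak.

Let $u=(12k-6,5)$. The \emph{overlay} is obtained by translating the right half by $-u$ and leaving the left half in place. In the overlay, the stage of node $(i,j)$ is centered at $(6i,4j)$. We identify the wire from $(i,j)$ to $(i+1,j')$ with the cell $(6i+3,2j+2j')$, which is a port of both stages.

Let $e_1$ be the edge from $(3,0)$ to $(4,0)$, and let $e_2=e_1+(12k-12,0)$. The edges $e_1,e_2,e_1+u,e_2+u$ are weak and lie in blocks $0,k-1,k,2k-1$, whose nodes are blank. Give $e_1$ and $e_1+u$ one glue, give $e_2$ and $e_2+u$ a second glue, and give every other edge its own glue. A glue binds only to itself, and the outer sides of the square have no glue. The tiles of $A$ are then all distinct. Let $T$ be the set of their types.

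The square is producible. Indeed, Lemma~\ref{lem:grow} applies to each tower, and the set it builds fills the tower's rectangle. Neighboring rectangles merge, the leftmost column grows to the top, and the remaining rows fill.

\begin{lemma}\label{lem:block}
Let $S$ be a buildable set with cells both to the left and to the right of some block. Regard the ports in $S$ as owned. Then every stage of that block's tower has an open key.
\end{lemma}
\begin{proof}
Use local coordinates, and suppose neither key of stage $t$ is open. For an $\Or(Q)$ key of this stage, delete the ports in $Q$. For an $\Both$ key, delete one port that is not in $S$. No deleted cell is in $S$. Partition the rest of the square into:
\begin{enumerate}\setlength\itemsep{0em}
\item everything left of the block, and everything right of the block;
\item the rectangle $[-3,3]\times[0,8t]$;
\item for an $\Or$ key of stage $t$, its bar;
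\item for a right $\Both$ key of stage $t$ with $(3,h)$ deleted, the rectangles $\{3\}\times[1,h-1]$ and $[1,3]\times[h+1,7]$ of that stage, and symmetrically for a left key;
\item the two key boxes of each later stage;
\item the link of stage $t$ and of each later stage, and the cap;
\item single cells.
\end{enumerate}
Every remaining strong edge lies inside a part. All parts are rectangles, so a single cell shares at most one edge with any part. Two larger parts touch only in these ways:
\begin{itemize}\setlength\itemsep{0em}
\item the cap touches the two parts in item 1 and the last link;
\item the rectangle in item 2 touches a part of width one from each key of stage $t$;
\item a link touches a part of each key of its own stage, in row $7$.
\end{itemize}
Each of these contacts is a single weak edge. The partition is stuck and $S$ meets two of its parts, which contradicts Lemma~\ref{lem:stuck}.
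\end{proof}

\subsection{Rogue Assemblies}

\begin{lemma}\label{lem:equiv}
The system $(T,\tau)$ has a rogue if and only if the key system has a solution.
\end{lemma}
\begin{proof}
Given a solution, apply Lemma~\ref{lem:grow} to every tower, using open keys and owned ports. The upright towers merge along their top two rows. Add to them the cells $\{3,12k-9\}\times[0,8m-1]$, by filling from the top, and call the result $S_1$. The reflected towers merge along their bottom two rows into a set $S_2$.

We check that $S_1$ and $S_2-u$ are disjoint. Their trunks lie in different columns. The full rows of $S_1$ are $8m$ and $8m+1$, while $S_2-u$ ends at row $8m-4$. The full rows of $S_2-u$ are $-5$ and $-4$, while $S_1$ starts at row $0$. The two added columns run between blank nodes.

All other cells lie in the columns $6i+3$, where the ports have heights $2$ modulo $4$. A key uses only cells within distance one of a port that it owns, together with the middle cell of an $\Both$ key. Middle cells have height $4$ modulo $8$ in $S_1$ and $0$ modulo $8$ in $S_2-u$. So these cells do not collide either.

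The set $S_1$ contains the left ends of $e_1$ and $e_2$, and $S_2-u$ contains their right ends. The two repeated glues therefore join the two assemblies. The result is a rogue, because the tiles of $A$ are distinct and the two pieces have been displaced relative to each other.

Conversely, suppose there is a rogue. By Lemma~\ref{lem:rogue}, there are buildable sets $S_1,S_2$ and a vector $v$ such that $S_1$ and $S_2-v$ are disjoint and join into a rogue. Here $v\ne0$, so each bond between them uses a glue that occurs on two edges of the square. There are only two such glues and both are weak, so both are used. After exchanging names if necessary, $v=u$, the set $S_1$ meets $e_1$ and $e_2$, and $S_2$ meets $e_1+u$ and $e_2+u$.

Give each wire to its even-column end if its cell is in $S_1$, and to its odd-column end if its cell is in $S_2-u$. No wire gets two owners. By Lemma~\ref{lem:block}, every nonblank node has an open key.
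\end{proof}

\begin{theorem}\label{thm:lower}
For every fixed $\tau\ge2$, UAV in the 2HAM is coNP-complete, even when the target $A$ is a fully connected square of distinct tiles. Unless ETH fails, this case cannot be solved in time $2^{o(\sqrt{|A|})}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:rogue}, \ref{lem:keys}, and~\ref{lem:equiv}, the system uniquely produces $A$ exactly when the formula is unsatisfiable. The construction takes polynomial time, and $\sqrt{|A|}=24k=O(g)$.
\end{proof}

\section{Verification in Optimal Time}\label{sec:alg}

In this section $A$ is arbitrary, $n=|A|\ge2$, and $\tau$ and the glue strengths are given in binary.

\subsection{Overview}

By Lemma~\ref{lem:rogue}, we must search for two subassemblies that join into a rogue. A direct dynamic program over planar separators faces three costs. It must check that the union occurs nowhere in $A$, it must remember the order of merges, and it must remember partial sums of glue strengths.

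Section~\ref{sec:anchor} removes the first cost by guessing $O(\log n)$ tiles. Section~\ref{sec:chamber} removes the third: every sum that matters lies within one of polynomially many regions, called \emph{chambers}, which can be computed in advance. The order of merges then becomes an acyclicity condition on chambers. Section~\ref{sec:cover} shows how to choose such regions in $2^{O(\sqrt n)}$ time, and Section~\ref{sec:final} puts the steps together.

\subsection{Anchors}\label{sec:anchor}

\begin{problem}[Anchored Pair]
\textbf{Input:} Two overlapping or adjacent translates $A_1,A_2$ of a producible assembly $A$, and disjoint nonempty sets $X_1,X_2$ of points of $A_1,A_2$, respectively. \textbf{Output:} Are there disjoint sets $B_i\supseteq X_i$, buildable in $A_i$, such that the tiles of $A_1$ on $B_1$ bind to the tiles of $A_2$ on $B_2$ with total strength at least $\tau$?
\end{problem}

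The next proof adapts the halving argument of learning theory~\cite{Littlestone}.

\begin{lemma}\label{lem:anchor}
UAV can be decided by solving $n^{O(\log n)}$ instances of Anchored Pair, with polynomial additional work for each.
\end{lemma}
\begin{proof}
Reject if $A$ is not producible or if some type of $T$ does not occur in $A$. Otherwise, go through the $O(n^2)$ relative positions of $A_1,A_2$ and all $X_1,X_2$ with $|X_1|+|X_2|\le\log_2n+3$. Let $X$ consist of the tiles of $A_1$ on $X_1$ and of $A_2$ on $X_2$. Let $W(X)$ be the set of translates of $A$ that contain $X$.
\begin{itemize}\setlength\itemsep{0em}
\item If $W(X)$ is empty, solve Anchored Pair and reject if the answer is yes.
\item Otherwise, let $\mathrm{Maj}(X)$ be the set of placed tiles that belong to more than half of the members of $W(X)$. This is a configuration with fewer than $2n$ tiles. Reject if one of its maximal buildable subsets is not a subassembly of $A$.
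\end{itemize}
Accept if no rejection occurs. Each rejection in the loop exhibits a rogue.

Conversely, suppose a rogue $R$ is formed from subassemblies of $A_1$ and $A_2$. Start with $X$ consisting of one tile from each, so that $|W(X)|\le n$. While $W(X)$ is nonempty and some tile of $R$ belongs to at most half of its members, add that tile to $X$. At most $\log_2n+1$ tiles are added. If $W(X)$ becomes empty, the first test rejects. Otherwise $R\subseteq\mathrm{Maj}(X)$, and the second test rejects the maximal buildable set containing $R$.
\end{proof}

\subsection{Chambers}\label{sec:chamber}

Let $G$ be the adjacency graph of the producible assembly $A$, drawn with straight edges. For a set $B$ with $G[B]$ connected, let $D_B$ be the planar dual of $G[B]$ with the strong edges deleted. We identify edges with their duals and write $D=D_{V(G)}$.

If an edge of a graph lies on a cycle, its \emph{series class} is the set of edges that lie on every cycle through it. In a bridgeless graph, these classes partition the edges. A \emph{core} is a set of edges that forms a bridgeless graph in which every series class has total weight less than $\tau$. A core \emph{meets} a vertex set if one of its edges has an end there.

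\begin{lemma}\label{lem:core}
If $G[B]$ is connected, then $B$ is buildable if and only if $D_B$ has no nonempty core. Every weighted graph has a unique maximal core, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Splitting the parts of a stuck partition into connected components keeps it stuck. So, by Lemma~\ref{lem:stuck}, $B$ fails to be buildable exactly when there is a nonempty edge set $K$ with this property: contracting all other edges of $G[B]$ leaves no loop and no parallel class of weight at least $\tau$. Under planar duality, these loops are the bridges of $K$ and these parallel classes are its series classes.

Adding edges can only shrink the series class of an edge on a cycle. Hence a union of cores is a core. Likewise, an edge that is a bridge, or whose class has weight at least $\tau$, belongs to no core. Deleting such edges repeatedly leaves the maximal core.
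\end{proof}

In particular, $D$ has no nonempty core.

\begin{definition}[Chamber]
Let $\Omega$ be a nonempty vertex set of a graph $J$. Designate some of the edges with exactly one end in $\Omega$ as \emph{exits}, and call that end \emph{inner}. We say $\Omega$ is \emph{sealed} if either
\begin{itemize}\setlength\itemsep{0em}
\item it has at most one exit, or
\item it has two exits, $J[\Omega]$ is connected, and the exits together with the bridges of $J[\Omega]$ that separate their inner ends have total weight at least $\tau$.
\end{itemize}
A \emph{chamber} is a sealed set in $D$, together with its exits. A set is \emph{removable} in $J$ if it is sealed when all edges leaving it are taken as exits.
\end{definition}

\begin{lemma}\label{lem:seal}
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] Let $\Omega$ be a chamber, and let $K$ be a core in a graph that has the same edges at the vertices of $\Omega$ as $D$. If $K$ meets $\Omega$, then $K$ contains an edge that leaves $\Omega$ and is not an exit.
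\item[(b)] Let $J$ have at least two vertices and only weak edges, and suppose $J$ is disconnected or is not a core. Then, for any vertex $r$, some removable set avoids $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $K$ leaves $\Omega$ only by exits. If it uses none, its edges inside $\Omega$ form a nonempty core of $D$. If it uses one, that edge is a bridge of $K$. If it uses two, every cycle through one exit contains the other exit and all bridges separating their inner ends. This gives a series class of weight at least $\tau$. All three cases are impossible.

(b) If $J$ is disconnected or has a bridge, take a component, or a side of the bridge, that avoids $r$. Otherwise some series class has weight at least $\tau$, and so has at least two edges. Deleting it leaves components that its edges join in a ring. The union of the components not containing $r$ is removable.
\end{proof}

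\paragraph{The list.}
Take distinct edges $e,f$ of $D$, an end $a$ of $e$, and an end $b$ of $f$. Form $D'$ from $D-e-f$ by adding a vertex $z$ and edges $za,zb$ of weight zero. If the maximal core of $D'$ meets $z$, let $\Omega$ be the vertex set of its component containing $z$, with $z$ removed. \emph{List} $\Omega$ if it is a chamber with exits $e,f$ and inner ends $a,b$. Also list every chamber that consists of one face and has at most one exit.

The list is computed in polynomial time. A listed chamber with two exits is determined by its exits and their inner ends.

\begin{definition}[Certificate]
Let $G[B]$ be connected. A \emph{certificate} for $B$ is a sequence of disjoint listed chambers such that:
\begin{enumerate}\setlength\itemsep{0em}
\item[(C1)] every vertex on the boundary of a face in a chamber belongs to $B$;
\item[(C2)] every weak edge of $G[B]$ has both sides in one chamber or is an exit of a chamber;
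\item[(C3)] every weak edge that leaves a chamber is an exit of that chamber or of an earlier one.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
A set with a certificate is buildable. Conversely, let $B$ be buildable, and let $r$ be a face of $G[B]$ such that all its other faces are faces of $G$. Then $B$ has a certificate whose chambers partition those other faces.
\end{lemma}
\begin{proof}
Take a certificate. By (C1), the faces in its chambers are vertices of $D_B$, with the same edges as in $D$. By (C2), a nonempty core of $D_B$ meets a chamber. Apply Lemma~\ref{lem:seal}(a) to the first chamber it meets. By (C3), it also meets an earlier one, a contradiction. So $B$ is buildable.

For the converse, start with $J=D_B$. While $J$ has a vertex other than $r$, choose an inclusion-minimal removable set $\Omega$ avoiding $r$, and delete it from $J$. Such a set exists by Lemma~\ref{lem:seal}(b), since $D_B$ has no nonempty core. The edges that leave $\Omega$ in the current graph $J$ are its exits. The resulting chambers satisfy (C1)--(C3); for (C2), note that a loop at $r$ would be a core. It remains to show that each $\Omega$ is listed.

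Suppose $\Omega$ has at most one exit and at least two vertices. Apply Lemma~\ref{lem:seal}(b) to $D[\Omega]$, avoiding the inner end of the exit, or any vertex if there is no exit. This gives a smaller set that is removable in $J$. So $\Omega$ is a single face.

Now suppose $\Omega$ has exits $e,f$ with inner ends $a,b$. Let $J_\Omega$ be $D[\Omega]$ together with $z$ and the zero-weight edges $za,zb$. We claim that $J_\Omega$ is a core.

If it is not, Lemma~\ref{lem:seal}(b) gives a subset of $\Omega$ that is removable in $J_\Omega$. This subset is also removable in $J$, where the corresponding weights are at least as large. By minimality it equals $\Omega$. So the bridges of $D[\Omega]$ separating $a$ from $b$ have weight at least $\tau$ by themselves, and there are at least two of them. The part of $\Omega$ between the first and last of these bridges is then a smaller removable set in $J$. This contradiction proves the claim.

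The maximal core $K$ of $D'$ therefore contains $J_\Omega$. It meets no chamber chosen before $\Omega$, since Lemma~\ref{lem:seal}(a) and (C3) would otherwise give a contradiction at the first one it meets. But every edge of $D'$ leaving $\Omega$ leads to $z$ or to such a chamber. Hence the component of $K$ containing $z$ has vertex set $\Omega\cup\{z\}$, and $\Omega$ is listed.
\end{proof}

\subsection{Covering a Plane Graph with Pieces}\label{sec:cover}

We use a dynamic program over disks, in the style of~\cite{Dorn}. The disks depend on the unknown solution, and large pieces of the solution receive logarithmic weights, as the cliques do in~\cite{deBerg}. The first lemma is a weighted form of the separator argument of Alon, Seymour, and Thomas~\cite{AST}.

\begin{lemma}\label{lem:split}
Let $M$ be a loopless multigraph on the sphere whose faces are bounded by cycles of length $2$ or $3$. Give its vertices positive weights $c(v)$ with $\sum_v c(v)^2\le q^2$. Call a disk \emph{light} if it is bounded by a cycle of total vertex weight at most $9q$. Then every light disk with more than one face is the union of two light disks with disjoint interiors.
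\end{lemma}
\begin{proof}
Let the disk $\Delta$ have boundary $C$ of weight $w$. If $C$ has a chord in $\Delta$, split along it. Otherwise, a face of $\Delta$ at an edge of $C$ is a triangle with an interior third vertex. Every vertex weighs at most $q$, so we can split off this triangle if $w\le8q$.

Assume $w>8q$. Give each edge $vv'$ the length $(c(v)+c(v'))/2\le q$, so that the length of a cycle equals its weight. Suppose a path through the interior of $\Delta$ joins two vertices of $C$ and is no longer than either arc between them. Then we can split along that path.

If there is no such path, distances in $\Delta$ between vertices of $C$ equal their distances along $C$. We show that this is impossible. Divide $C$ at four vertices into consecutive arcs $C_1,\dots,C_4$, each of length at least $L=w/4-q>q$. Opposite arcs are at distance at least $L$. Let $d(v)$ be the distance in $\Delta$ from $C_1$, and for $0<t<L$ put
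\[
S_t=\{v\in\Delta:|d(v)-t|\le c(v)/2\}.
\]
The set $S_t$ meets every path in $\Delta$ from $C_1$ to $C_3$. Since faces have at most three sides, $S_t$ contains a path from $C_2$ to $C_4$, and so has weight at least $L$. A vertex $v$ belongs to $S_t$ only for $t$ in an interval of length $c(v)$. Integrating over $t$ gives $L^2\le\sum_vc(v)^2\le q^2$, a contradiction.
\end{proof}

We also use the following result of Bonamy, Kowalik, Nederlof, Pilipczuk, Soca\l a, and Wrochna.

\begin{theorem}[{\cite[Theorem 13]{Bonamy}}]\label{thm:patterns}
Fix $p$ points on the boundary of a disk. The digraphs drawn in the disk without crossings, with these points among their vertices, induce only $2^{O(p)}$ different reachability relations on them.
\end{theorem}

\paragraph{Pieces and covers.}
Let $H$ be a connected loopless plane multigraph with $N$ edges. Fix a finite set of edge labels. For each of two colors, red and blue, a label specifies either no arc or an arc along the edge in a given direction.

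A \emph{piece} consists of a connected set of vertices, an integer \emph{value}, and a set of permitted labels for each edge leaving the set. Its \emph{volume} is the sum of the degrees of its vertices. A \emph{cover} is a choice of pieces that partition $V(H)$, together with a label on each edge between two pieces that both of them permit. We require the arcs of each color to form an acyclic digraph on the pieces. The value of a cover is the sum of the values of its pieces.

\begin{lemma}\label{lem:cover}
Suppose we are given a list of pieces such that, for each $s\geq1$, every vertex lies in at most $(2s)^{O(1)}$ pieces of volume at most $s$. Then we can decide whether a cover exists, and compute the maximum value of one, in time $2^{O(\sqrt N)}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
Let $H'$ be the barycentric subdivision of $H$. Its vertices are the vertices, edges, and faces of $H$, and it triangulates the sphere. Fix a spanning tree of each piece. Its subdivision is an induced tree of $H'$.

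\emph{Markings.} A \emph{marking} of a set of triangles marks each vertex of $H$ in them with a piece containing it, and also marks each edge of $H$ in them. If a triangle contains a vertex $v$ marked $P$ and an edge $e$, the mark of $e$ must be:
\begin{itemize}\setlength\itemsep{0em}
\item $P$, if $e$ is in the tree of $P$;
\item a dummy symbol, if $e$ is any other edge inside $P$;
\item a label permitted by $P$, if $e$ leaves $P$.
\end{itemize}
For each color, a marking defines a digraph drawn on the edges of $H'$. Tree edges give \emph{two-way} arcs, and labels give \emph{one-way} arcs. The marking is \emph{valid} if no one-way arc lies on a directed cycle. A mark $P$ propagates along the tree of $P$, so the valid markings of the sphere are exactly the covers. Charge the value of each piece to one fixed triangle at one of its vertices. Values then add over triangles.

\emph{Short boundaries.} Give a piece of volume $s$ the weight $\lceil\log_2(s+2)\rceil$. Give a vertex of $H'$ of degree $s$ the same weight when it is not marked with a piece. In any cover, the squares of the weights of the pieces and of these other vertices sum to $O(N)$. Fix $q=O(\sqrt N)$ so that this sum is always at most $q^2$.

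On a marked cycle, a \emph{run} is a maximal subpath marked with one piece. The weight of the cycle is the sum of the piece weights of its runs and the weights of its other vertices. There are only $2^{O(q)}$ marked cycles of weight at most $9q$. To see this, name a starting edge outside the runs with $O(\log N)$ bits, and follow the cycle. For a run, name its weight, its piece among those through the entry vertex, and the edge by which the cycle leaves. This takes a number of bits proportional to the weight, and the path in the tree is then determined. Other vertices are described in the same way.

\emph{The table.} A \emph{state} consists of a disk of $H'$, marks of weight at most $9q$ on its boundary, and a reachability relation on the boundary for each color. For each state, we store the best value found among valid markings of the disk that realize it. All vertices of a run reach each other. So, after contracting runs, Theorem~\ref{thm:patterns} shows that only $2^{O(q)}$ states are realized.

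Begin with single triangles, and proceed by increasing number of triangles. Combine two states when their disks have disjoint interiors, their marks agree, and their union is the sphere or a disk with boundary weight at most $9q$. The new relations are obtained by transitive closure.

Validity can be tested from the relations alone. In a valid marking, a path from $x$ to $y$ uses a one-way arc exactly when $y$ does not reach $x$. Hence the union is invalid exactly when such a pair $(x,y)$ in one of the old relations has $(y,x)$ in the closure. Discard these combinations.

\emph{Correctness.} Every value found for the sphere is the value of a cover. Conversely, take an optimal cover and contract the trees of its pieces in $H'$. The trees are induced, so the result $M$ is loopless, and each triangle becomes a face of length $2$ or $3$. Split the sphere into one face and its complement, and apply Lemma~\ref{lem:split} recursively. Each light disk of $M$ is a disk of $H'$ whose marked boundary has the same weight. Along this decomposition, the table obtains at least the value of the optimal cover.
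\end{proof}

\subsection{The Algorithm}\label{sec:final}

\begin{lemma}\label{lem:pair}
Anchored Pair can be solved in time $2^{O(\sqrt n)}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
Let $G_i$ be the adjacency graph of $A_i$, and let $\widehat G$ be the grid graph induced by the points of both translates. Call the points, edges, and faces of $\widehat G$ \emph{elements}. Let $H$ be the plane multigraph on the elements that joins each edge of $\widehat G$ to its two ends and to the faces on its two sides. It has $O(n)$ edges.

\emph{Pieces.} Each piece has an \emph{owner} in $\{0,1,2\}$. There are two kinds.
\begin{itemize}\setlength\itemsep{0em}
\item A \emph{single} is one element. It may have owner $i\in\{1,2\}$ only if it is a point or edge of $G_i$. A point of $X_i$ must have owner $i$.
\item Each listed chamber of $G_i$ gives a \emph{chamber piece} with owner $i$. It consists of all elements inside the chamber's faces, and all weak edges of $G_i$ with both sides in the chamber. This set is connected in $H$. We omit it if it contains a point of $X_1\cup X_2$.
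\end{itemize}
Fix $x_i\in X_i$. Labels record the arcs, and the owners and kinds of the pieces at both ends. They enforce the following rules for $i\in\{1,2\}$.
\begin{enumerate}\setlength\itemsep{0em}
\item Every neighbor of a chamber piece is a single with the same owner.
\item A single edge has owner $i$ if and only if both its ends are singles with owner $i$.
\item A chamber piece sends a red arc to each of its exits, and receives one from every other weak edge leaving the chamber. There are no other red arcs. Every single edge that has owner $i$ and is weak in $G_i$ receives a red arc.
\item Every piece with owner $i$, other than $\{x_i\}$, sends one blue arc to a piece with owner $i$. There are no other blue arcs.
\end{enumerate}
A single edge whose ends are singles with owners $1$ and $2$ has as its value the strength between the corresponding tiles of $A_1$ and $A_2$. All other values are zero.

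To express the rules by permitted labels, make one copy of each single point or edge for each admissible labeling of its at most four edges in $H$. Make one copy of each chamber piece for each choice of its blue arc.

The hypothesis of Lemma~\ref{lem:cover} holds. An element lies in $O(1)$ singles. If it lies in a chamber piece of $G_i$ of volume at most $s$, it determines a face of that chamber. The face boundaries of the chamber form a connected grid graph with at most $s$ edges. So there are $O(s^2)$ choices for each exit and its inner end, and at most $s$ choices for the blue arc. This gives $O(s^5)$ pieces.

We show that the answer to Anchored Pair is yes exactly when some cover has value at least $\tau$.

\emph{From a cover to a pair.} Let $B_i$ be the set of single points with owner $i$. These sets are disjoint, contain $X_i$, and bind with total strength equal to the value of the cover. Rules 1 and 2 give (C1) for the chambers of $G_i$ in the cover. They also show that every edge of $G_i[B_i]$ is a single with owner $i$ or is inside one of these chambers. Rule 3 then gives (C2), and a topological order of the red arcs gives (C3).

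The blue arcs are acyclic, so they lead from every piece with owner $i$ to $x_i$. Each such piece determines a connected subgraph of $G_i[B_i]$: a point, an edge, or the union of the face boundaries of a chamber. The subgraphs of adjacent pieces intersect, so $G_i[B_i]$ is connected. By Lemma~\ref{lem:cert}, $B_i$ is buildable.

\emph{From a pair to a cover.} Let $B_1,B_2$ be a solution. The drawing of $G_2[B_2]$ lies in one face $r_1$ of $G_1[B_1]$. Add to $B_1$ all points of $G_1$ that lie in its other faces.

The enlarged set is still buildable. Otherwise it has a stuck partition with at least two parts, one of which contains the original $B_1$. The added points have no neighbors in $G_1$ outside the enlarged set. So we can put all remaining points of $G_1$ into that same part and obtain a stuck partition of $G_1$. This contradicts the producibility of $A$.

Now every face of $G_1[B_1]$ other than $r_1$ is a face of $G_1$. The complement of $r_1$ is connected and lies in one face $r_2$ of $G_2[B_2]$. Enlarge $B_2$ in the same way. The complements of $r_1$ and $r_2$ are disjoint, and the binding strength has not decreased.

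Lemma~\ref{lem:cert} gives certificates for $B_1$ and $B_2$. Their chamber pieces are pairwise disjoint and avoid $B_1\cup B_2$. Make all other elements singles, with owner $i$ for the points and edges of $G_i[B_i]$ and owner $0$ otherwise. Rules 1--3 hold, and the red arcs are acyclic by (C3). Choose the blue arcs along a spanning tree of the pieces with owner $i$, directed toward $x_i$. This is a cover of value at least $\tau$.
\end{proof}

\begin{theorem}\label{thm:upper}
UAV in the two-dimensional 2HAM can be solved deterministically in time $2^{O(\sqrt{|A|})}$ times a polynomial in the input size. The temperature and the glue strengths may be given in binary.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:anchor} and~\ref{lem:pair}, using $n^{O(\log n)}\le2^{O(\sqrt n)}$.
\end{proof}

\section{Conclusion}\label{sec:end}

At every temperature where cooperative binding is possible, UAV in the 2HAM is coNP-complete even for fully connected squares. Under ETH, its optimal running time is $2^{\Theta(\sqrt{|A|})}$. Neither the simplest shape nor full bonding lowers this exponent, and neither repeated tile types nor high temperature raises it.

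\paragraph{Future Work.}
\begin{itemize}
\item Our reduction uses $|A|$ tile types, so the question of~\cite{CGSW} about much smaller tile sets is not settled here. Does the lower bound survive with $O(\sqrt{|A|})$ types?
\item Our rogues are built with many attachments of small multi-tile pieces. We do not know whether UAV is hard when only one two-handed attachment is allowed, another question of~\cite{CGSW}.
\item Chambers rely on planar duality. Does three-dimensional UAV have a subexponential algorithm whose exponent is independent of the temperature?
\end{itemize}

\end{document}
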